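\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textsc{Cone Vertex Algebras, Dual False Theta Functions,\\ and Orientation Reversal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which false theta functions have a mock modular dual of effective central charge at most one. Such duals are candidates for the $\widehat Z$-invariants of orientation-reversed Seifert manifolds. At index $p$ the only obstruction is a weight one cusp form attached to $\QQ(\sqrt{6p})$. When it vanishes, we construct a dual from trace functions of cone vertex algebra modules. For $p$ prime to $6$, a vector-valued dual of this kind exists if and only if $pX^2-6Y^2=1$ or $3X^2-2pY^2=1$ is solvable in integers. We also give explicit answers for two infinite families of Brieskorn spheres.
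\end{abstract}

\tableofcontents

\section{Introduction}

False theta functions entered quantum topology with the work of Lawrence and Zagier on the Poincar\'e sphere \cite{LZ}. They are now known to compute the $q$-series invariants $\widehat Z$ of \cite{GPPV} for many Seifert manifolds, including all Brieskorn spheres \cite{GM}. The functions in question are
\begin{equation}\label{false}
\widetilde\theta_\psi(\tau):=\sum_{a>0}\psi(a)\,q^{a^2/4p},\qquad q=e^{2\pi i\tau},
\end{equation}
where $\psi$ is odd and has period $2p$. We call $p$ the index. Reversing the orientation of the manifold should replace $q$ by $q^{-1}$, an operation that makes no sense for \eqref{false} as it stands. It was proposed in \cite{3d} that the result is a mock theta function with shadow $\sum_a a\psi(a)q^{a^2/4p}$. We call such a function a \emph{dual} of $\widetilde\theta_\psi$.

A dual can be changed by adding a weakly holomorphic modular form, so one looks for duals that grow as slowly as possible. Growth is measured by the effective central charge $c$ \cite{GJ}, which is $24$ times the largest order of a pole at a cusp. Duals with bounded denominators and $c\le3$ exist at every index \cite{LS}. At the other extreme, vector-valued duals with rational coefficients and the smallest possible poles are governed by a finite list of genus zero groups \cite{CD}. Between these lies the value $c=1$, which is the bound satisfied by a weight one theta series divided by $\eta$. Expressions of that shape were proposed for orientation-reversed Brieskorn spheres in \cite{CFS,revisited}. Resurgence gives another prescription \cite{ACDGO}, and a comparison of effective central charges shows that the known prescriptions can disagree \cite{HJNP}. Most recently, Jagadale \cite{Jag} constructed duals with integer coefficients and $c\le 1$ for those $p$ that satisfy a Pell-equation condition. This leaves the following problem open.
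\begin{center}
\emph{Which false theta functions have a dual with $c\le1$?}
\end{center}

In this work we solve the problem for every $p$ and every $\psi$. Our starting point is the idea of Cheng and Sgroi \cite{CS}, extending \cite{DH}, that an indefinite theta function of signature $(1,1)$ is a trace function of modules for the vertex algebra of a cone in a lattice. We apply it to the form $b^2/24-a^2/4p$, and to cones whose two edges are related by a rational isometry. Two kinds of cones occur. Those on which the form is positive produce duals. A cone on which it is negative produces a weight one cusp form $\vartheta_\psi$, which obstructs them.

We prove that there is nothing in between (Theorem \ref{main}). Suppose that $6p$ is not a square. If $\vartheta_\psi\ne0$, then every dual has $c>1$, with an explicit lower bound. If $\vartheta_\psi=0$, then a finite combination of cone traces is a dual with $c<1$. When $6p$ is a square, a dual with $c\le1$ always exists.

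The criterion can be made explicit. For $p$ prime to $6$, all false theta functions of index $p$ have duals with $c\le1$ if and only if one of the equations
\begin{equation}\label{pell}
pX^2-6Y^2=1,\qquad 3X^2-2pY^2=1
\end{equation}
has an integer solution. This fails for almost all such $p$. For the Brieskorn sphere $\Sigma(2,3,n)$ with $n\geq5$ prime, a dual with $c\le1$ exists if and only if $n\equiv1,7,13\pmod{24}$, or $n\equiv5\pmod{24}$ and $X^2-nY^2=4$ has a solution in odd integers.

For the indices covered by \cite{Jag}, the existence of a dual with $c\le1$ is due to that paper, and Corollary \ref{sign} below is a construction of the same type. Cone vertex algebras were connected with orientation reversal in \cite{revisited}. What we add is the obstruction, the proof that it is the only one, and the resulting classification. The tools are Zwegers' theta functions \cite{Zw} written as integrals along a geodesic \cite{FK}, Hecke's weight one series \cite{He}, and the pairing of Bruinier and Funke \cite{BF}. Related questions about Hecke's series are studied in \cite{Po,CL}.

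Section 2 fixes notation for cone vertex algebras, duals and indefinite theta functions. Section 3 constructs duals from cone traces. Section 4 introduces the obstruction and proves the classification (Theorem \ref{main}). Section 5 evaluates the criterion for indices prime to six and for Brieskorn spheres (Theorems \ref{six} and \ref{trefoil}). A local lemma is proved in the appendix.

\section{Background}

Throughout, $v=\operatorname{Im}\tau$ and $\chi=\left(\frac{12}{\cdot}\right)$, so that $\eta(\tau)=\frac12\sum_{b\in\ZZ}\chi(b)q^{b^2/24}$.

\subsection{Cone Vertex Algebras}

We use the construction of \cite{DH} and \cite[\S2.1]{CS}. Let $L=\ZZ e_1\oplus\ZZ e_2$ be a nondegenerate even lattice with quadratic form $Q(x)=\frac12\langle x,x\rangle$, and let $P=\ZZ_{\ge0}e_1+\ZZ_{\ge0}e_2$. The lattice vertex algebra $V_L$ is a sum of rank two Fock spaces indexed by $L$. Those indexed by $P$ form a vertex subalgebra $V_P$, the cone vertex algebra, which has central charge $2$. For $\rho\in L\otimes\QQ$, the Fock spaces indexed by $P+\rho$ form a twisted $V_P$-module $V_{P+\rho}$, with trace function
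\begin{equation}\label{trace}
\Tr_{V_{P+\rho}}q^{L(0)-1/12}=\frac1{\eta(\tau)^2}\sum_{x\in P+\rho}q^{Q(x)}.
\end{equation}
This sum can converge even though $Q$ is indefinite.

\subsection{False Theta Functions and Their Duals}

Fix an integer $p\ge2$ and an odd function $\psi:\ZZ\to\RR$ of period $2p$. Put
\begin{equation}
R_\psi(\tau):=\sum_{a>0}\psi(a)\erfc\!\big(a\sqrt{\pi v/p}\big)\,q^{-a^2/4p}.
\end{equation}
A \emph{dual} of $\widetilde\theta_\psi$ is a holomorphic function $h$ on the upper half-plane such that $\widehat h:=h-R_\psi$ has two properties. First, $\widehat h$ is invariant under the weight $\frac12$ action of a finite index subgroup of $\mathrm{Mp}_2(\ZZ)$. Second, for some $c\ge0$,
\begin{equation}\label{growth}
\widehat h|M=O\big(e^{2\pi cv/24}\big)\quad\text{as } v\to\infty,\qquad\text{for all }M\in\mathrm{Mp}_2(\ZZ).
\end{equation}
The \emph{effective central charge} $c(h)$ is the infimum of these $c$.

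For $0<r<p$ let $\psi_r=\delta_r-\delta_{-r}$, where $\delta_r$ is the indicator function of $r+2p\ZZ$. The series $\sum_a a\psi_r(a)q^{a^2/4p}$ form a vector-valued modular form. A \emph{vector-valued dual} of index $p$ is a tuple $(h_r)$ of duals of the $\widetilde\theta_{\psi_r}$ whose completions transform under all of $\mathrm{Mp}_2(\ZZ)$ in the complex conjugate representation. Its effective central charge is $\max_r c(h_r)$. Averaging over cosets turns any tuple of duals into a vector-valued one without increasing this number.

\begin{rmk}
For a vector-valued dual with Fourier coefficients $a_r(n)$, the transformation $\tau\mapsto-1/\tau$ gives the usual Cardy formula $\limsup n^{-1/2}\log\max_r|a_r(n)|=2\pi\sqrt{c/6}$. This explains the name, and is not used below. Some authors shift $c$ by $1$.
\end{rmk}

\subsection{Indefinite Theta Functions}

For $x=(a,b)\in\QQ^2$ and $t\in\RR$ set
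\begin{gather}
x^+:=\frac b{\sqrt{24}},\qquad x^-:=\frac a{\sqrt{4p}},\qquad x_t^\pm:=x^\pm\cosh t-x^\mp\sinh t,\\
Q(x):=\frac{b^2}{24}-\frac{a^2}{4p}=(x_t^+)^2-(x_t^-)^2.
\end{gather}
Note that $\partial_tx_t^\pm=-x_t^\mp$. A \emph{rotation} is a number $\gamma=u+w\sqrt{6p}$ with $u,w\in\QQ$, $u>0$ and $u^2-6pw^2=1$. It acts on $\QQ^2$ by the isometry
\begin{equation}\label{rot}
\gamma(a,b):=(ua+pwb,\ ub+6wa).
\end{equation}
With $t_\gamma:=\log\gamma$ we have $(\gamma x)^\pm_{t+t_\gamma}=x^\pm_t$.

Let $\cS$ be the space of functions $\QQ^2\to\CC$ that are supported on some lattice and periodic under some lattice. The function attached to our problem is
\begin{equation}
\varphi:=\psi\otimes\chi,\qquad \varphi(a,b)=\psi(a)\chi(b)\quad\text{for }(a,b)\in\ZZ^2,
\end{equation}
extended by zero. For $g\in\cS$ consider the Siegel theta functions
\begin{align}
S_t(g)&:=\sqrt v\sum_xg(x)\,x_t^+\,q^{Q(x)}e^{-4\pi v(x_t^-)^2},\\
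G_t(g)&:=\sqrt v\sum_xg(x)\,x_t^-\,q^{-Q(x)}e^{-4\pi v(x_t^+)^2}.
\end{align}
We need their transformation law \cite[Theorem 4.1]{Bo}. Both have weight one on a congruence subgroup that does not depend on $t$. For $M\in\mathrm{SL}_2(\ZZ)$ we have $S_t(g)|M=S_t(g_M)$, where $g\mapsto g_M$ is the Weil representation on $\cS$, which is also independent of $t$. The same holds for $G_t$ with the conjugate representation.

The Weil representation is a tensor product over the two coordinates, and $\chi$ spans an invariant line in the second factor. Hence every transform of $\psi\otimes\chi$ has the form $\psi'\otimes\chi$, with $\psi'$ complex-valued, odd and of period $2p$. Since $x=0$ does not contribute, $S_t(g)$ and $G_t(g)$ decay exponentially at every cusp, locally uniformly in $t$.

Zwegers' completed theta function is
\begin{equation}\label{zwegers}
\widehat\Theta_t(g):=2\int_0^tS_s(g)\,ds=\frac12\sum_xg(x)\Big[\erf\big(2\sqrt{\pi v}\,x^-\big)-\erf\big(2\sqrt{\pi v}\,x_t^-\big)\Big]q^{Q(x)}.
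\end{equation}
The integral shows that it has weight one and decays exponentially at every cusp. The sum shows that
\begin{equation}\label{split}
\widehat\Theta_t(g)=\Theta_t(g)-R_0(g)+R_t(g),
\end{equation}
where
\begin{align}
\Theta_t(g)&:=\frac12\sum_xg(x)\big[\sgn(x^-)-\sgn(x_t^-)\big]q^{Q(x)},\\
R_t(g)&:=\frac12\sum_xg(x)\sgn(x_t^-)\erfc\big(2\sqrt{\pi v}\,|x_t^-|\big)q^{Q(x)}.
\end{align}
Write $\xi F:=2iv\,\overline{\partial_{\bar\tau}F}$. Directly from the definitions,
\begin{equation}\label{three}
R_0(\varphi)=2\eta R_\psi,\qquad R_{t_\gamma}(g)=R_0(g\circ\gamma),\qquad \xi R_t(\varphi)=-G_t(\varphi).
\end{equation}

\section{Dual False Theta Functions and Cone Vertex Algebras}

In this section we construct duals from cones whose edges are related by a rotation.

Let $\gamma=u+w\sqrt{6p}>1$ be a rotation and let $g\in\cS$. The vectors $(0,1)$ and $\gamma(0,1)=(pw,u)$ span a cone on which $Q$ is positive away from the origin. Choose positive multiples $e_1,e_2$ of these vectors that span an even lattice $L$ of periods of $g$, and let $P=\ZZ_{\ge0}e_1+\ZZ_{\ge0}e_2$. Consider the half-open parallelograms
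\[
\Pi_1:=(0,1]e_1+[0,1)e_2,\qquad \Pi_2:=[0,1)e_1+(0,1]e_2,
\]
and define the finite combination of trace functions
\begin{equation}\label{T}
T_\gamma(g):=\frac12\sum_{i=1,2}\ \sum_{\rho\in\Pi_i\cap\QQ^2}\big(g(\rho)-g(-\rho)\big)\Tr_{V_{P+\rho}}q^{L(0)-1/12}.
\end{equation}
The next lemma is the folding of two opposite cones used in \cite[\S3]{CS}.

\begin{lem}\label{fold}
We have $\Theta_{t_\gamma}(g)=\eta^2\,T_\gamma(g)$.
\end{lem}

\begin{proof}
The number $x^-_{t_\gamma}$ is a positive multiple of $ua-pwb$. So $\frac12[\sgn(x^-)-\sgn(x^-_{t_\gamma})]$ equals $1$ on the open cone $0<ua<pwb$, and $\frac12$ on its two boundary rays. It is odd under $x\mapsto-x$, and it vanishes outside the closed cone and its negative. Replacing $x$ by $-x$ on the negative cone leaves a sum over one cone with coefficient $g(x)-g(-x)$. The sets $P+\rho$ with $\rho\in\Pi_i$ partition the closed cone with one closed edge removed. Averaging over $i$ gives the stated weights, and \eqref{trace} concludes the proof.
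\end{proof}

We call $\varphi$ a \emph{coboundary} if there are finitely many $g_i\in\cS$ and rotations $\gamma_i$ with
\begin{equation}\label{cob}
\varphi=\sum_i\,(g_i-g_i\circ\gamma_i).
\end{equation}
We may assume $\gamma_i>1$, since the pair $(g,\gamma)$ can be replaced by $(-g\circ\gamma,\gamma^{-1})$.

\begin{prop}\label{construct}
If \eqref{cob} holds, then
\begin{equation}\label{dual}
h=\frac{\eta}{2}\sum_iT_{\gamma_i}(g_i)
\end{equation}
is a dual of $\widetilde\theta_\psi$ with $c(h)<1$. If $\psi$ is rational-valued, the $g_i$ can be chosen so that a positive integer multiple of $h$ has integer coefficients.
\end{prop}

\begin{proof}
By \eqref{split}, \eqref{three} and Lemma \ref{fold},
\[
\sum_i\widehat\Theta_{t_{\gamma_i}}(g_i)=\eta^2\sum_iT_{\gamma_i}(g_i)-R_0(\varphi)=2\eta\,(h-R_\psi).
\]
The left side has weight one and decays exponentially at every cusp. This proves the first claim. For the second, apply a $\QQ$-linear projection $\CC\to\QQ$ to the values of the $g_i$. This preserves \eqref{cob}, and each $g_i$ takes finitely many values.
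\end{proof}

The simplest case involves a single cone.

\begin{cor}\label{sign}
Suppose that $\varphi\circ\gamma=-\varphi$ for a rotation $\gamma=u+w\sqrt{6p}>1$. Then
\begin{equation}\label{simple}
h=\frac1{2\eta}\sum_{\substack{a,b\in\ZZ\\0<ua<pwb}}\psi(a)\chi(b)\,q^{b^2/24-a^2/4p}
\end{equation}
is a dual of $\widetilde\theta_\psi$ with $c(h)<1$.
\end{cor}

\begin{proof}
Take $g=\varphi/2$. The function $\varphi$ is odd. It vanishes on the edge $a=0$, and therefore also on the image of that edge under $\gamma$.
\end{proof}

When $Q$ is isotropic we can let the second edge become a null line.

\begin{prop}\label{square}
If $6p$ is a square, then every $\widetilde\theta_\psi$ has a dual with $c\le1$. It is
\begin{equation}\label{null}
h=\frac1{\eta}\Big(\frac{\kappa}{2}+\sum_{0<x^-<x^+}\varphi(x)\,q^{Q(x)}\Big)
\end{equation}
for a constant $\kappa$, which is rational if $\psi$ is rational-valued.
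\end{prop}

\begin{proof}
Let $g\in\cS$, and let $t\to\infty$ in \eqref{split}. Since $Q$ is a product of two rational linear forms, the sum $\sum_{Q(x)\ne0}|g(x)|e^{-2\pi v|Q(x)|}$ converges. It dominates the terms of $\Theta_t(g)$ and $R_t(g)$ with $Q(x)\neq0$, uniformly in $t$. So $\Theta_t(g)$, which involves only vectors with $Q(x)>0$, tends to its termwise limit $\Theta_\infty(g)$. The non-isotropic part of $R_t(g)$ tends to zero.

On the null line $x^-=-x^+$ we have $x^-_t=e^tx^-$, so its contribution to $R_t(g)$ also tends to zero. On the null line $x^-=x^+$ the support of $g$ lies in $\ZZ x_0$ for some $x_0$ with $x_0^->0$. The contribution of this line is
\[
\frac12\sum_{n>0}f(n)\erfc\big(2\sqrt{\pi v}\,e^{-t}x_0^-\,n\big),\qquad f(n):=g(nx_0)-g(-nx_0).
\]
The function $f$ is odd and has some period $k$, so it has mean zero. By partial summation, the contribution tends to $\kappa(g):=-\frac1{2k}\sum_{n=1}^knf(n)$.

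Thus $\widehat\Theta_t(g)$ tends to $\Theta_\infty(g)+\kappa(g)-R_0(g)$, which is bounded as $v\to\infty$. The limit has weight one, and its transform by $M$ is the same expression for $g_M$. It is therefore bounded at every cusp. For $g=\varphi$ it equals $2\eta(h-R_\psi)$, with $\kappa=\kappa(\varphi)$.
\end{proof}

The sum in \eqref{null} is again $\eta^2$ times a finite combination of the traces \eqref{trace}. Here $e_2$ is a null vector and $\rho\in(0,1]e_1+(0,1]e_2$.

\section{Hecke Theta Series and the Classification of Duals}

In this section $6p$ is not a square. We show that the construction of Proposition \ref{construct} applies whenever a dual with $c\le1$ exists.

\subsection{The Obstruction}

Let $\varepsilon_0=u_0+w_0\sqrt{6p}>1$ be the fundamental integer solution of $u^2-6pw^2=1$. Put
\[
\varepsilon:=\varepsilon_0^2=(1+12pw_0^2)+2u_0w_0\sqrt{6p}.
\]
By \eqref{rot}, $\varepsilon$ preserves $\ZZ^2$ and acts trivially on $\ZZ/2p\times\ZZ/12$. So it fixes every function $\psi'\otimes\chi$. Let $D:=\{x\in\QQ^2: Q(x)<0,\ a>0\}$, and define
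\begin{equation}\label{hecke}
\vartheta_\psi(\tau):=\sum_{x\in\langle\varepsilon\rangle\backslash D}\varphi(x)\,q^{-Q(x)}.
\end{equation}
This is one of Hecke's series \cite{He}. A fundamental domain for $\langle\varepsilon\rangle$ in $D$ is the half-open cone spanned by $(1,0)$ and $\varepsilon(1,0)$. Hence $\vartheta_\psi/\eta^2$ is also a combination of cone traces, now for the form $-Q$. Finally, set
\begin{equation}
m(p):=\min\{6a^2-pb^2>0:\ a,b\in\ZZ,\ \gcd(b,6)=1\}.
\end{equation}

\begin{lem}\label{integral}
We have $\vartheta_\psi=\int_0^{t_\varepsilon}G_t(\varphi)\,dt$. It is a cusp form of weight one, and $\vartheta_\psi|M=O(|q|^{m(p)/24p})$ for all $M\in\mathrm{SL}_2(\ZZ)$.
\end{lem}

\begin{proof}
Unfolding with respect to $\langle\varepsilon\rangle$, the orbit of $x\neq0$ contributes
\[
\varphi(x)\,q^{-Q(x)}\sqrt v\int_{\RR}x_t^-\,e^{-4\pi v(x_t^+)^2}dt,\qquad\text{where } x_t^-\,dt=-dx_t^+ .
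\]
If $Q(x)>0$, then $x_t^+$ tends to the same infinity at both ends, and the integral vanishes. If $Q(x)<0$, then $x_t^+$ runs once through $\RR$, and $\sqrt v$ times the integral is $\frac12\sgn(a)$. Since $\varphi$ is odd, the total is \eqref{hecke}.

The same computation applies to complex-valued $\psi'$. So $\vartheta_\psi$ is modular of weight one and each $\vartheta_\psi|M$ is some $\vartheta_{\psi'}$. The exponents of the latter have the form $(6a^2-pb^2)/24p>0$ with $\gcd(b,6)=1$.
\end{proof}

\begin{prop}\label{obstruct}
If $\vartheta_\psi\ne0$, then every dual $h$ of $\widetilde\theta_\psi$ satisfies $c(h)\ge1+m(p)/p$.
\end{prop}

\begin{proof}
Suppose that $c(h)<1+m(p)/p$. For $t\in\RR$ put $F_t:=2\eta\widehat h-\widehat\Theta_t(\varphi)$. These functions have weight one on a common finite index subgroup $\Gamma'\subset\mathrm{SL}_2(\ZZ)$, under which we may assume that $\vartheta_\psi$ is also invariant. By \eqref{split} and \eqref{three},
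\[
F_t=2\eta h-\Theta_t(\varphi)-R_t(\varphi),\qquad\text{so}\qquad \xi F_t=G_t(\varphi).
\]
By \eqref{growth} and Lemma \ref{integral}, the weight two function $F_t\vartheta_\psi$ tends to zero at every cusp. Stokes' theorem for the $\Gamma'$-invariant form $F_t\vartheta_\psi\,d\tau$ therefore shows that the Petersson product $(\vartheta_\psi,G_t(\varphi))$ is zero. Integrating over $0\le t\le t_\varepsilon$ gives $(\vartheta_\psi,\vartheta_\psi)=0$, a contradiction.
\end{proof}

\subsection{Vanishing of the Obstruction}

Identify $\QQ^2$ with the field $\KK=\QQ(\sqrt{6p})$ by $x=b+a\sqrt{6/p}$, and write $x'$ for the conjugate of $x$. Then $Q=\Nm/24$ and $D=\{x>0>x'\}$. The rotations are the totally positive elements of norm one, acting by multiplication. The reflection $\sigma(x):=-x'$ sends $(a,b)$ to $(a,-b)$, so it preserves both $D$ and $\varphi$.

Let $B$ be the set of primes dividing $6p$. Put $\KK_\ell:=\KK\otimes\QQ_\ell$ and $\KK_B:=\prod_{\ell\in B}\KK_\ell$. For $\ell\notin B$ the lattice $\ZZ_\ell^2$ is the maximal order of $\KK_\ell$. Let $\varphi_B$ be the locally constant function on $\KK_B$ that is supported on $\prod_{\ell\in B}\ZZ_\ell^2$ and given there by $\psi(a)\chi(b)$. Then $\varphi(x)=\varphi_B(x)$ if $x\in\KK$ is integral outside $B$, and $\varphi(x)=0$ otherwise.

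Let $\Gamma$ be the group of rotations that are units outside $B$. For $y\in\KK_B^\times$ define the orbit sum
\begin{equation}
\Omega(y):=\sum_{\gamma\in\Gamma/\langle\varepsilon\rangle}\varphi_B(\gamma y).
\end{equation}
The condition $\varphi_B(\gamma y)\neq0$ bounds the valuations of $\gamma$, and $\langle\varepsilon\rangle$ has finite index in the group of units. So the sum is finite and $\Omega$ is locally constant. Moreover $\Omega\circ\sigma=\Omega$.

\begin{lem}\label{primes}
If $\vartheta_\psi=0$, then $\Omega=0$.
\end{lem}

\begin{proof}
Let $y\in\KK_B^\times$. By weak approximation there is $x_0\in D$ as close to $y$ as we like. Let $\mathfrak a$ be the part of the fractional ideal $(x_0)$ prime to $B$, and let $\mathfrak m$ be a high power of $6p$. Every narrow ray class modulo $\mathfrak m$ contains infinitely many primes of degree one \cite[VII.13]{Ne}. So there is a split prime $\mathfrak q=\lambda\mathfrak a$ outside $B$, where $\lambda$ is totally positive and congruent to $1$ modulo $\mathfrak m$. The element $x:=\lambda x_0$ lies in $D$, satisfies $\Omega(x)=\Omega(y)$, and generates $\mathfrak q$ outside $B$.

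Suppose that $z\in D$ is integral outside $B$ and has the same norm as $x$. Outside $B$ it generates $\mathfrak q$ or $\mathfrak q'$. In the first case $z\in\Gamma x$, and in the second $z\in\Gamma\sigma(x)$. Conversely, all elements of these two distinct orbits have the stated properties. The coefficient of $q^{-Q(x)}$ in $\vartheta_\psi$ is therefore $\Omega(x)+\Omega(\sigma x)=2\Omega(y)$.
\end{proof}

\begin{lem}\label{coboundary}
If $\Omega=0$, then $\varphi$ is a coboundary.
\end{lem}

\begin{proof}
Let $\TT=\prod_{\ell\in B}\TT_\ell$ be the group of elements of norm one in $\KK_B$. Let $U$ be the stabilizer of $\varphi_B$ in the maximal compact subgroup of $\TT$. It is open and contains $\varepsilon$.

The factor $\TT_\ell$ is compact unless $\ell=\mathfrak l\mathfrak l'$ splits. In that case a power of $\mathfrak l$ has a totally positive generator $\alpha$, and $\alpha/\alpha'\in\Gamma$. It follows that $\TT/\Gamma U$ is finite.

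Write $\cS(\KK_B)$ for the locally constant functions of compact support, and let
\[
\mathcal M:=\cS(\KK_B)^U\big/\operatorname{span}\{f-f\circ\gamma:\ f\in\cS(\KK_B)^U,\ \gamma\in\Gamma\}.
\]
The finite abelian group $\TT/\Gamma U$ acts on $\mathcal M$, so $\mathcal M$ is the direct sum of its eigenspaces. By averaging over $U$, the eigenspace of a character $\omega$ is the space of coinvariants
\[
\cS(\KK_B)_\omega:=\cS(\KK_B)\big/\operatorname{span}\{f\circ s-\omega(s)f:\ s\in\TT\}=\bigotimes_{\ell\in B}\cS(\KK_\ell)_{\omega_\ell}.
\]
The orbital integral
\[
I_\omega f(y):=\int_\TT f(sy)\,\omega(s)^{-1}ds,\qquad y\in\KK_B^\times,
\]
factors through $\cS(\KK_B)_\omega$. It is injective on this space, being the tensor product of the injective maps of Lemma \ref{local}.

On the other hand, $\Gamma\cap U$ consists of units and contains $\langle\varepsilon\rangle$ with finite index. So $I_\omega\varphi_B(y)$ is a constant multiple of $\sum_{s\in\TT/\Gamma U}\omega(s)^{-1}\Omega(sy)$, which is zero. Hence $\varphi_B$ vanishes in $\mathcal M$, that is, $\varphi_B=\sum_i(f_i-f_i\circ\gamma_i)$ with $\gamma_i\in\Gamma$. Restrict each $f_i$ to the elements of $\KK$ that are integral outside $B$, and extend by zero. This gives functions $g_i\in\cS$ satisfying \eqref{cob}.
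\end{proof}

Together with Proposition \ref{square}, the following theorem answers the question posed in the introduction.

\begin{thm}\label{main}
Suppose that $6p$ is not a square. The following are equivalent.
\begin{enumerate}
\item[(i)] The false theta function $\widetilde\theta_\psi$ has a dual with $c\le1$.
\item[(ii)] The cusp form $\vartheta_\psi$ vanishes.
\item[(iii)] The orbit sum $\Omega$ vanishes.
\item[(iv)] The function $\psi\otimes\chi$ is a coboundary.
\end{enumerate}
If they hold, the duals with $c\le1$ are exactly the functions
\begin{equation}
\frac\eta2\sum_iT_{\gamma_i}(g_i)+\frac f\eta,
\end{equation}
where $g_i,\gamma_i$ is any fixed solution of \eqref{cob} and $f$ is a holomorphic modular form of weight one on a finite index subgroup. If they fail, every dual has $c\ge1+m(p)/p$.
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) are Proposition \ref{obstruct}, Lemma \ref{primes}, Lemma \ref{coboundary} and Proposition \ref{construct}. Two duals differ by a weakly holomorphic form of weight $\frac12$. Its poles have order at most $\frac1{24}$ exactly when its product with $\eta$ is holomorphic at the cusps. The last statement is Proposition \ref{obstruct}.
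\end{proof}

By the valence formula, (ii) can be checked on finitely many coefficients. Condition (iii) is more convenient for infinite families.

\section{Pell Equations and Brieskorn Spheres}

In this section we evaluate the orbit sums. Recall that for the Brieskorn sphere $\Sigma(p_1,p_2,p_3)$ the index is $p=p_1p_2p_3$, and
\begin{equation}\label{brieskorn}
\psi(a)=\begin{cases}s_1s_2s_3&\text{if }a\equiv p+\sum_is_i\,p/p_i\pmod{2p}\text{ with }s_i=\pm1,\\0&\text{otherwise.}\end{cases}
\end{equation}
The invariant $\widehat Z$ equals $\widetilde\theta_\psi$ up to a constant, a power of $q$ and, for $\Sigma(2,3,5)$, an added monomial \cite{GM}.

\subsection{Index Prime to Six}

Let $\gcd(p,6)=1$. Every integer solution of $u^2-6pw^2=1$ has $u$ odd and $w$ even. By \eqref{rot}, the corresponding rotation $\gamma$ satisfies
\begin{equation}\label{action}
\varphi(\gamma(a,b))=\chi(u)\,\psi(ua)\,\chi(b),\qquad (a,b)\in\ZZ^2.
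\end{equation}

\begin{lem}\label{unit}
Suppose that $\psi$ is supported on integers prime to $p$. Then $\widetilde\theta_\psi$ has a dual with $c\le1$ if and only if $\chi(u_0)\psi(u_0a)=-\psi(a)$ for all $a$.
\end{lem}

\begin{proof}
The condition is sufficient by \eqref{action} and Corollary \ref{sign}.

For the converse let $y=(a,1)$ with $a$ prime to $p$, and let $\gamma\in\Gamma$ satisfy $\varphi_B(\gamma y)\ne0$. We claim that $\gamma\in\ZZ_\ell[\sqrt{6p}]$ for every prime $\ell$. This is clear for $\ell\notin B$. For $\ell=2,3$ this ring is the valuation ring of a ramified extension, so it contains all elements of norm one. For $\ell\mid p$, both $y\sqrt{p/6}$ and $\gamma y\sqrt{p/6}$ are units of the ring, by the assumption on the support of $\psi$. This proves the claim.

Thus $\gamma$ is a power of $\varepsilon_0$, and
\[
\Omega(y)=\varphi(y)+\varphi(\varepsilon_0y)=\psi(a)+\chi(u_0)\psi(u_0a).
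\]
The right side vanishes trivially when $a$ is not prime to $p$. Now apply Theorem \ref{main}.
\end{proof}

\begin{thm}\label{six}
Let $p>1$ be prime to $6$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a vector-valued dual of index $p$ with $c\le1$.
\item[(ii)] The single function $\widetilde\theta_{\psi_1}$ has a dual with $c\le1$.
\item[(iii)] $u_0\equiv-\chi(u_0)\pmod{2p}$.
\item[(iv)] One of the equations \eqref{pell} has an integer solution.
\end{enumerate}
In this case \eqref{simple}, with $\gamma=\varepsilon_0$ and $\psi=\psi_r$, defines a vector-valued dual $(h_r)$, and each $2h_r$ has integer coefficients.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Lemma \ref{unit} with $a=1$ shows that (ii) implies (iii).

The integers $(u_0\pm1)/2$ are coprime and their product is $6p(w_0/2)^2$. So they equal $d_1X^2$ and $d_2Y^2$, where
\begin{equation}\label{descent}
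d_1X^2-d_2Y^2=1,\qquad d_1d_2=6p,\qquad\gcd(d_1,d_2)=1.
\end{equation}
We have $u_0\equiv-1\pmod{2d_1}$ and $u_0\equiv1\pmod{2d_2}$. In particular, $\chi(u_0)=-1$ if and only if exactly one of $2,3$ divides $d_1$. Hence (iii) says that $d_1\in\{2,3,p,6p\}$. The values $2$ and $6p$ are impossible modulo $3$, so (iii) implies (iv).

Given a positive solution of \eqref{descent} with $d_1=3$ or $d_1=p$, put $u=2d_1X^2-1$ and $w=2XY$. Then $u^2-6pw^2=1$ and $u\equiv-\chi(u)\pmod{2p}$. By \eqref{action}, this rotation sends every $\psi\otimes\chi$ to its negative, so Corollary \ref{sign} applies to every $\psi_r$. The completions are $\widehat\Theta_{t_\gamma}(\psi_r\otimes\chi)/4\eta$, and these transform in the required representation. This proves (i). By (iii) the same argument applies to $\gamma=\varepsilon_0$, which gives the last statement.
\end{proof}

\begin{cor}\label{congruence}
The conditions of Theorem \ref{six} fail for all $p\equiv5,11,17,19,23\pmod{24}$, and hold only on a set of density zero. They hold for all primes $p\equiv7,13\pmod{24}$.
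\end{cor}

\begin{proof}
Reducing modulo $3$ and $8$, the first equation in \eqref{pell} forces $p\equiv1,7\pmod{24}$, and the second forces $p\equiv1,13\pmod{24}$. They also force $-6$, respectively $3$, to be a square modulo $p$. In each case this excludes half of all primes as divisors of $p$, which gives density zero.

Let $p\equiv7,13\pmod{24}$ be prime, and consider \eqref{descent}. Minimality of $\varepsilon_0$ excludes $d_1=1$. Reduction modulo $3$ excludes $d_1=2,6,2p,6p$, and reduction modulo $8$ excludes $d_1=3p$. Hence $d_1=3$ or $d_1=p$.
\end{proof}

\begin{rmk}
Both outcomes occur for primes $p\equiv1\pmod{24}$. For $p=73$ we have $3\cdot7^2-2\cdot73=1$. For $p=193$ we have $u_0=1157$, which violates (iii).

The lower bound in Theorem \ref{main} can be sharp. For $p=5$ it is $6/5$, and it is attained by the umbral moonshine form of lambency five \cite{UM}. For $p=11$ we have $m(p)=13$, so every vector-valued dual has $c\ge24/11$.
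\end{rmk}

Applying Lemma \ref{unit} to \eqref{brieskorn} gives the following.

\begin{cor}
Suppose that $p=p_1p_2p_3$ is prime to $6$. The false theta function of $\Sigma(p_1,p_2,p_3)$ has a dual with $c\le1$ if and only if $u_0\equiv s_i\pmod{p_i}$ for signs $s_i$ with $s_1s_2s_3=-\chi(u_0)$.
\end{cor}

\begin{proof}
The support of $\psi$ is prime to $p$. Multiplication by $u_0$ preserves it exactly when $u_0\equiv s_i\pmod{p_i}$ for some signs $s_i$, and then $\psi(u_0a)=s_1s_2s_3\psi(a)$.
\end{proof}

\subsection{The Spheres $\Sigma(2,3,n)$}

Let $n\ge5$ be prime, so that $p=6n$, $\KK=\QQ(\sqrt n)$ and $B=\{2,3,n\}$. We use the coordinate $y=\sqrt n\,x=a+b\sqrt n$, on which rotations still act by multiplication. By \eqref{brieskorn}, $\varphi_B=\pm f_2f_3f_n$, where $f_\ell$ is supported on $\ZZ_\ell[\sqrt n]$ and is given there by
\[
f_2(y)=\Big(\frac{-4}{ab}\Big),\qquad f_3(y)=\Big(\frac{ab}{3}\Big),\qquad
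f_n(y)=\begin{cases}\pm1&\text{if }a\equiv\pm6\pmod n,\\0&\text{otherwise.}\end{cases}
\]
By Hilbert's Theorem 90, each $\gamma\in\Gamma$ equals $\alpha/\alpha'$ for an algebraic integer $\alpha$ with no rational integer factor greater than $1$. Since $\gamma$ is totally positive and a unit outside $B$,
\[
\Nm\alpha=2^k3^in^j.
\]
The exponent of an inert prime is zero. The exponent of a split prime is the absolute value of the valuation of $\gamma$ at a prime above it. The local actions are as follows.

\begin{enumerate}
\item[(a)] We have $\gamma\equiv(-1)^j\pmod{\sqrt n}$, so $f_n\circ\gamma=(-1)^jf_n$.

\item[(b)] Let $n\equiv2\pmod3$. The function $f_3$ is defined on $\mathbb F_9$, where it is even and changes sign under multiplication by $\sqrt{-1}$. So $\gamma$ acts on it by $\gamma^2=\alpha^{-4}=\Nm\alpha\in\mathbb F_3^\times$. That is, $f_3\circ\gamma=(-1)^{k+j}f_3$.

\item[(c)] Let $n\equiv3\pmod4$, and write $\gamma=r+s\sqrt n$ with $r,s\in\ZZ_2$. If $a,b$ are odd, the product of the coordinates of $\gamma y$ is congruent to $(r^2+ns^2)ab\equiv(-1)^sab$ modulo $4$. Since $s$ is odd exactly when $k=1$, we get $f_2\circ\gamma=(-1)^kf_2$.

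\item[(d)] Let $n\equiv5\pmod8$. Then $f_2(y)$ is a function of the residue of $y/2$ in $\mathbb F_4$. It vanishes on $\mathbb F_2$ and takes the values $1$ and $-1$ on the other two elements. So $\gamma$ fixes $f_2$ if $\gamma\equiv1\pmod2$. Otherwise $f_2+f_2\circ\gamma+f_2\circ\gamma^2=0$.

\item[(e)] Let $\ell\in\{2,3\}$ be split, and put $e=1$ for $\ell=2$ and $e=0$ for $\ell=3$. Then $f_\ell(y)$ depends only on the two valuations of $y$ above $\ell$. For a suitable ordering it is $1$ on pairs $(e,>e)$, it is $-1$ on pairs $(>e,e)$, and it is $0$ otherwise.
\end{enumerate}

\begin{thm}\label{trefoil}
Let $n\ge5$ be prime. The false theta function of $\Sigma(2,3,n)$ has a dual with $c\le1$ if and only if $n\equiv1,7,13\pmod{24}$, or $n\equiv5\pmod{24}$ and $X^2-nY^2=4$ has a solution in odd integers.
\end{thm}

\begin{proof}
We check condition (iii) or (iv) of Theorem \ref{main} in each residue class. We use Legendre's results that $X^2-nY^2=-1$ is solvable for primes $n\equiv1\pmod4$, and that $X^2-nY^2=2$ is solvable for primes $n\equiv7\pmod8$.

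\emph{The classes $1,13$.} Take $X^2-nY^2=-1$ and $\gamma=(X+Y\sqrt n)^2$. This unit is congruent to $1$ modulo $2$, so it fixes $f_2$ and $f_3$ by (d) and (e). It is congruent to $-1$ modulo $\sqrt n$. Hence $\varphi\circ\gamma=-\varphi$, and a dual with $c\le1$ exists.

\emph{The class $7$.} Take $\alpha=X+Y\sqrt n$ of norm $2$. By (a), (c) and (e), the unit $\gamma=\alpha/\alpha'$ satisfies $\varphi\circ\gamma=-\varphi$.

\emph{The classes $11,23$.} By (a), (b) and (c), every $\gamma\in\Gamma$ acts on $\varphi_B$ by $(-1)^j(-1)^{k+j}(-1)^k=1$. So $\Omega$ is a positive multiple of $\varphi_B$, and is not zero.

\emph{The class $5$.} Here $k=0$, so $\Gamma$ fixes $f_3f_n$ by (a) and (b). By (d), $\Omega=0$ if and only if some $\gamma\in\Gamma$ is not congruent to $1$ modulo $2$. Since $\Gamma$ consists of units, this means that $\gamma=(X+Y\sqrt n)/2$ with $X,Y$ odd.

\emph{The classes $17,19$.} For $n\equiv17$ the prime $\ell=2$ splits, and $\gamma$ acts on $f_3f_n$ by $(-1)^k$. For $n\equiv19$ the prime $\ell=3$ splits, and $\gamma$ acts on $f_2f_n$ by $(-1)^{k+j}$. In the latter case $(-1)^j2^k3^i$ is the norm of $\alpha/\sqrt n^{\,j}$, a unit at $n$, so it is a square modulo $n$. As $-1$, $2$ and $3$ are all nonresidues, $(-1)^{k+j}=(-1)^i$.

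In both classes, then, $\gamma$ acts on the factors away from $\ell$ by the parity of its valuation above $\ell$. Choose $y$ with $\varphi_B(y)\ne0$ and with valuations $(e,e+1)$ above $\ell$. By (e), if $\varphi_B(\gamma y)\neq0$ then $\gamma y$ has valuations $(e,e+1)$ or $(e+1,e)$. In the first case no factor changes sign. In the second, both $f_\ell$ and the product of the other factors change sign. All nonzero terms of $\Omega(y)$ are therefore equal to $\varphi_B(y)$, and $\Omega(y)\ne0$.
\end{proof}

\begin{rmk}
For $n=7$, take $\gamma=8+3\sqrt7$ and normalize $\psi(1)=1$. Then \eqref{simple} reads
\[
h=\frac1{2\eta}\sum_{0<8a<21b}\psi(a)\chi(b)\,q^{(7b^2-a^2)/168}=q^{-1/168}\big(1+q+q^3+q^4+\cdots\big).
\]
These are the first terms of Ramanujan's seventh order function $F_0$, which is the expected invariant of $-\Sigma(2,3,7)$ \cite{3d}. For the Poincar\'e sphere, $n=5$, the cancellation instead comes from the order three action in (d). The spheres $\Sigma(2,3,11)$ and $\Sigma(2,3,101)$ have no dual with $c\le1$.
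\end{rmk}

\section{Conclusion and Outlook}

We have shown that a single weight one cusp form decides whether a false theta function has a dual with $c\le1$, and that cone vertex algebras supply such a dual whenever one exists. For infinitely many Brieskorn spheres, it follows that no prescription for orientation reversal can give a mock theta function with the expected shadow and $c\le1$. Several questions remain.

\begin{itemize}
\item We have not defined $\widehat Z$ for orientation-reversed manifolds. Theorem \ref{main} constrains every definition that yields a dual in the sense of Section 2. It does not exclude mixed mock modular answers, nor series with slowly growing coefficients but large poles at other cusps.

\item We have not determined the smallest value of $c$ at a general index. It would be interesting to know when the bound $1+m(p)/p$ is attained, and whether the smallest value for vector-valued duals tends to $1$ as $p\to\infty$.

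\item More general plumbed manifolds lead to false theta functions of higher depth. One may ask whether cones in lattices of higher signature provide both the duals and the obstructions in that setting.
\end{itemize}

\appendix
\section{Local Orbital Integrals}

The following fact belongs to the theta correspondence for binary forms \cite{ST}. We include a proof. The notation is that of Lemma \ref{coboundary}.

\begin{lem}\label{local}
Let $\omega$ be a finite order character of $\TT_\ell$. The map
\[
f\longmapsto\Big(y\mapsto\int_{\TT_\ell}f(sy)\,\omega(s)^{-1}ds\Big)
\]
from $\cS(\KK_\ell)_\omega$ to functions on $\KK_\ell^\times$ is injective.
\end{lem}

\begin{proof}
If $\TT_\ell$ is compact, the integral is a nonzero multiple of the projection onto the $\omega$-eigenspace. That eigenspace is isomorphic to $\cS(\KK_\ell)_\omega$, and $\KK_\ell^\times$ is dense in $\KK_\ell$, so the map is injective.

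Otherwise $\KK_\ell=\QQ_\ell^2$ and $\TT_\ell=\{(s,s^{-1})\}$. For a character $\mu$ of $\ZZ_\ell^\times$ define a function $e_\mu$ on $\QQ_\ell$ as follows. If $\mu$ is trivial, $e_\mu$ is the indicator function of $\ZZ_\ell$. If not, $e_\mu$ is $\mu$ extended by zero. The functions $e_\mu(\ell^{-i}y)$, for all $\mu$ and $i\in\ZZ$, form a basis of $\cS(\QQ_\ell)$. Hence $\cS(\KK_\ell)_\omega$ is spanned by the classes of
\[
e_\mu(\ell^{-i}y_1)\,e_\nu(y_2),\qquad i\in\ZZ,\quad \mu\nu^{-1}=\omega|_{\ZZ_\ell^\times}.
\]
The integral of such a function transforms under $(\ZZ_\ell^\times)^2$ by the character $(\mu,\nu)$. It vanishes where $y_1y_2$ has valuation less than $i$. It is nonzero where that valuation equals $i$, since there only one valuation of $s$ contributes. These integrals are therefore linearly independent, which proves injectivity.
\end{proof}

\end{document}
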